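\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Almost uniform residually finite Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22D55, 20E26, 05C48}
\keywords{Kazhdan property (T), uniform Kazhdan constant, residually finite group, expander}

\begin{abstract}
We construct infinite residually finite groups with property (T) whose Kazhdan constants in finite--dimensional representations have a lower bound that is independent of the generating set and decays arbitrarily slowly with the dimension.
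\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite generating set of a group $G$, and let $\pi$ be a unitary representation of $G$ on a non--zero Hilbert space. Put
$$
\varkappa(G,S,\pi)=\inf_{\|\xi\|=1}\ \max_{s\in S}\|\pi(s)\xi-\xi\| .
$$
We write $\varkappa(G,S)$ for the infimum of these numbers over all $\pi$ without non--zero invariant vectors, and $\varkappa(G)$ for the infimum of $\varkappa(G,S)$ over all $S$. Thus $G$ has property (T) if $\varkappa(G,S)>0$. It is \emph{uniformly Kazhdan} if $\varkappa(G)>0$. Our main result is the following.

\begin{thm}\label{main}
Let $f\colon\mathbb N\to(0,\infty)$ be any function tending to infinity. There is an infinite residually finite group $G$ with property (T) such that
$$
\varkappa(G,S,\pi)\ge \frac1{f(\dim\pi)}
$$
for every finite generating set $S$ of $G$ and every finite--dimensional unitary representation $\pi$ of $G$ without non--zero invariant vectors.
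\end{thm}

The problem of bounding Kazhdan constants independently of the generating set goes back to Lubotzky \cite{Lub} and Lubotzky and Weiss \cite{LW}. Gelander and \.Zuk \cite{GZ} found Kazhdan groups with $\varkappa(G)=0$, and Osin \cite{Osi} proved this equality for all infinite hyperbolic groups. Osin and Sonkin \cite{OS} constructed infinite uniformly Kazhdan groups. Their groups are not residually finite, and they asked whether a residually finite example exists.

Recent progress on this question has been in the negative direction. Lubotzky and Yao \cite{LY} proved that $\varkappa(G)=0$ for every infinite finitely generated linear group. Gelander, Lubotzky and Yao \cite{GLY} showed that generating sets of bounded size suffice for this. The obstruction in \cite{LY} comes from finite quotients, and it is quantitative. For instance, $\SL_3(\Z)$ acts on the projective planes over the first $m$ prime fields. These actions give a representation of dimension polynomial in $m$ and a generating set with Kazhdan constant at most $2/\sqrt m$. So the constants of $\SL_3(\Z)$ decay at least like a power of the dimension.

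Theorem \ref{main} shows that no such rate, however slow, holds for all residually finite Kazhdan groups. The same is true if decay is measured by the orders of finite quotients.

\begin{cor}\label{quot}
For every function $f\colon\mathbb N\to(0,\infty)$ tending to infinity there is an infinite residually finite group $G$ with property (T) such that $\varkappa(Q)\ge 1/f(|Q|)$ for every non--trivial finite quotient $Q$ of $G$.
\end{cor}

The proof combines two known techniques. The first is uniform expansion in simple groups of bounded rank for most primes, due to Breuillard and Gamburd \cite{BG} for $\SL_2$ and to Becker and Breuillard \cite{BB} in general. The second is the use of elementary groups over subrings of products of matrix algebras to prescribe profinite completions, due to Kassabov \cite{Kas} and Kassabov and Nikolov \cite{KN}. Our ring is built from periodic approximations of a minimal subshift, an idea used by Grigorchuk and Medynets \cite{GM} for topological full groups. What matters here is that \emph{all} finite quotients of the resulting group are controlled, and that the ranks of its simple quotients are fixed before their characteristics are chosen.

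These results fall short of answering the question of Osin and Sonkin. They say nothing uniform about infinite--dimensional representations. Moreover, our groups map onto arbitrarily long direct products of finite simple groups, so they are not uniformly Kazhdan by \cite{LY}. In particular, we do not know whether $f$ can be replaced by a constant.

\begin{que}
Is there an infinite finitely generated residually finite group whose non--trivial finite quotients $Q$ satisfy $\inf_Q\varkappa(Q)>0$?
\end{que}

\section{The construction}

We first collect the results that we use. For a unital associative ring $A$, let $\EL_5(A)$ be the subgroup of $\GL_5(A)$ generated by the elementary matrices $e_{jk}(r)$, where $j\ne k$ and $r\in A$. Let $\St_5(A)$ be the corresponding Steinberg group, with generators $x_{jk}(r)$.

\begin{lem}[Ershov, Jaikin-Zapirain \cite{EJ}]\label{EJ}
If $A$ is a finitely generated unital ring, then $\EL_5(A)$ is finitely generated and has property (T).
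\end{lem}

\begin{lem}\label{K2}
If $A$ is a finite product of matrix algebras over finite fields, then the natural map $\St_5(A)\to\EL_5(A)$ is an isomorphism.
\end{lem}

Indeed, such a ring has stable rank one, so the kernel of this map is $K_2(A)$ by the stability theorem for $K_2$ \cite{vdK,ST}. The functor $K_2$ is Morita invariant, preserves finite products and vanishes on finite fields \cite{Wei}.

The next statement is a special case of \cite[Theorem 1.1]{BB}.

\begin{lem}[Becker, Breuillard]\label{BB}
For every $n\ge 3$ there are $\eta(n)>0$ and a set of primes $\mathcal E_n$ of relative density zero with the following property. Let $p\notin\mathcal E_n$ be a prime and let $T=\PSL_n(\F_p)$. Then
$$
|AB|\ge(1+\eta(n))|B|
$$
whenever $A$ is a generating set of $T$ containing $1$, and $B\subset T$ has $|B|\le|T|/2$.
\end{lem}

To deal with generating sets of unbounded size, we need a consequence of Harper's bound \cite{Har} on irredundant generating sets in groups of Lie type.

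\begin{lem}[Harper]\label{Har}
For every $n\ge3$ there is $m(n)$ such that, for all primes $p$, every generating set of $\PSL_n(\F_p)$ contains a generating subset with at most $m(n)$ elements.
\end{lem}

We now construct the groups. Let $p_1,p_2,\dots$ be distinct primes congruent to $2$ modulo $15$. They will be specified in Section 3, and everything in this section holds for any such choice. Put
$$
A_i=M_{3^i}(\F_{p_i}),\qquad n_i=5\cdot 3^i,\qquad T_i=\SL_{n_i}(\F_{p_i}).
$$
Since $n_i$ is coprime to $p_i-1$, the group $T_i=\PSL_{n_i}(\F_{p_i})$ is simple.

We let $A_i$ act on a vector space with basis $\{\delta_x : x\in\Z/3^i\Z\}$. For $x\in \Z/3^i\Z$, let $v_i(x)$ be the largest $a\le i$ such that $3^a$ divides $x$. Let $w_i(x)\in\{0,1\}$ be the parity of $v_i(x)$. Define $u_i,d_i\in A_i$ by
$$
u_i\delta_x=\delta_{x+1},\qquad d_i\delta_x=w_i(x)\delta_x .
$$
Let $R$ be the unital subring of $\prod_{i\ge1}A_i$ generated by $u=(u_i)$, $u^{-1}$ and $d=(d_i)$. Denote by $J_s$ the kernel of the projection of $R$ to $B_s=A_1\times\dots\times A_s$.

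\begin{lem}\label{ring}
The projection $R\to B_s$ is surjective for every $s$. Every two--sided ideal of finite index in $R$ contains $J_s$ for some $s$.
\end{lem}

\begin{proof}
Every non--zero subgroup of $\Z/3^i\Z$ contains $3^{i-1}$, and $w_i(0)\ne w_i(3^{i-1})$. Hence $w_i$ has no non--zero period, which means that its translates separate the points of $\Z/3^i\Z$. The idempotents $u_i^{-j}d_iu_i^j$ therefore generate the whole ring of diagonal matrices. Together with $u_i$ they generate $A_i$. The rings $A_i$ have distinct prime characteristics, so the first assertion follows from the Chinese remainder theorem.

Let $I$ be an ideal of finite index. Then $u^n\equiv 1\pmod I$ for some $n\ge1$, and so
$$
g=(d-u^{-n}du^n)^2\in I .
$$
The $i$-th component of $g$ is diagonal. Its entry at $x$ is $1$ if $w_i(x)\ne w_i(x+n)$, and is $0$ otherwise.

Let $3^a$ be the largest power of $3$ dividing $n$, and suppose that $i\ge a+2$. If $x\equiv3^{a+1}\pmod{3^{a+2}}$, then $v_i(x)=a+1$ and $v_i(x+n)=a$, so the entry of $g$ at $x$ is $1$. Any $3^{a+2}$ consecutive residues include such an $x$. Consequently, the element
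$$
h=\prod_{j=0}^{3^{a+2}-1}\bigl(1-u^{-j}gu^j\bigr)
$$
has zero $i$-th component for all $i\ge a+2$. On the other hand, $1-h\in I$. For every $r\in J_{a+1}$ we thus have $rh=0$, whence $r=r(1-h)\in I$.
\end{proof}

Put
$$
G=\EL_5(R),\qquad Q_s=T_1\times\dots\times T_s,\qquad Q_0=\{1\}.
$$
The group $\EL_5(A_i)$ contains all elementary matrices of size $n_i$ over $\F_{p_i}$: those outside the diagonal blocks are among its generators, and the others are commutators of these. Hence $\EL_5(A_i)=T_i$ and $\EL_5(B_s)=Q_s$. By Lemma \ref{ring}, reduction modulo $J_s$ gives an epimorphism $\rho_s\colon G\to Q_s$. The kernels of the maps $\rho_s$ intersect trivially. Together with Lemma \ref{EJ}, this shows that $G$ is an infinite residually finite group with property (T).

\begin{lem}\label{fin}
Every homomorphism from $G$ to a finite group factors through some $\rho_s$.
\end{lem}

\begin{proof}
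Let $\varphi$ be such a homomorphism. Each set
$$
I_{jk}=\{r\in R:\varphi(e_{jk}(r))=1\}
$$
is an additive subgroup of finite index in $R$. For distinct $j,k,l$, the relation $[e_{jk}(r),e_{kl}(r')]=e_{jl}(rr')$ gives $I_{jk}R\subset I_{jl}$ and $RI_{kl}\subset I_{jl}$. It follows that all the sets $I_{jk}$ are equal to a single two--sided ideal. By Lemma \ref{ring}, this ideal contains some $J_s$.

The rule $x_{jk}(r+J_s)\mapsto\varphi(e_{jk}(r))$ is therefore well defined. It respects the Steinberg relations, so it defines a homomorphism $\psi$ on $\St_5(B_s)$. By Lemma \ref{K2} we may regard $\psi$ as a homomorphism on $Q_s$. The maps $\varphi$ and $\psi\circ\rho_s$ agree on the generators of $G$, so they are equal.
\end{proof}

\begin{lem}\label{fd}
Every finite--dimensional complex representation of $G$ factors through some $\rho_s$.
\end{lem}

\begin{proof}
Let $\pi\colon G\to\GL_D(\mathbb C)$. By Mal'cev's theorem \cite{Mal}, the elements of $\pi(G)$ are separated by homomorphisms to groups $\GL_D(\F_q)$. It suffices to find one $s$ such that every homomorphism $\varphi\colon G\to\GL_D(\F_q)$, for every $q$, factors through $\rho_s$.

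By Lemma \ref{fin}, $\varphi$ factors through some $Q_t$, and each simple factor $T_i$ is either killed or embedded. The group $T_i$ contains the alternating group of degree $n_i$. Hence it contains both $(\Z/2\Z)^k$ and $(\Z/3\Z)^k$, where $k=\lfloor n_i/4\rfloor$. One of these subgroups has order coprime to $q$. If $T_i$ is embedded, that subgroup is diagonalizable over $\overline{\F}_q$, which forces $k\le D$. Thus all factors with $n_i\ge 4D+4$ are killed.
\end{proof}

\section{Proof of the main results}

We need two estimates for finite groups. In the first, it is essential that the bound does not depend on $p$.

\begin{lem}\label{simple}
Let $n\ge3$ and $\varepsilon(n)=\eta(n)/(2m(n))$. Then $\varkappa(\PSL_n(\F_p))\ge\varepsilon(n)$ for every prime $p\notin\mathcal E_n$.
\end{lem}

\begin{proof}
Let $S$ generate $T=\PSL_n(\F_p)$. By Lemma \ref{Har}, there is a generating subset $S_0\subset S$ with $k\le m(n)$ elements. Consider the $2k$-regular multigraph on $T$ with edges $\{x,sx\}$, $s\in S_0$. Apply Lemma \ref{BB} with $A=S_0\cup S_0^{-1}\cup\{1\}$. It shows that at least $\eta(n)|B|$ edges leave any set $B$ with $|B|\le|T|/2$. The discrete Cheeger inequality (see \cite{Lub}) gives
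$$
\sum_{s\in S_0}\|s\xi-\xi\|^2\ge\frac{\eta(n)^2}{4k}\,\|\xi\|^2
$$
for all $\xi\in\ell^2(T)$ orthogonal to the constants.

Every non--trivial irreducible representation of $T$ occurs in this space. The inequality therefore holds in every unitary representation without non--zero invariant vectors. Hence some $s\in S_0$ moves a given unit vector by at least $\eta(n)/(2k)$.
\end{proof}

\begin{lem}\label{product}
If $H$ and $T$ are finite groups and $T\neq\{1\}$, then
$$
\varkappa(H\times T)\ge\frac{\varkappa(T)}{4|H|}.
$$
\end{lem}

\begin{proof}
Let $S$ generate $H\times T$, and let $\pi$ be a unitary representation of $H\times T$ without non--zero invariant vectors. Take a unit vector $\xi$ and put $\delta=\max_{s\in S}\|\pi(s)\xi-\xi\|$. A word of length $l$ in $S^{\pm1}$ moves $\xi$ by at most $l\delta$.

Every coset of $T$ contains a word of length less than $|H|$. By Schreier's lemma, $T$ is generated by words of length less than $2|H|$. Let $P$ be the orthogonal projection onto the $T$-invariant vectors. It commutes with $\pi(H\times T)$. The vector $\xi-P\xi$ lies in a subrepresentation without non--zero $T$-invariant vectors, and each Schreier generator moves it by at most $2|H|\delta$. Hence
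$$
\|\xi-P\xi\|\le\frac{2|H|\delta}{\varkappa(T)} .
$$

The vector $P\xi$ is fixed by $T$ and is moved by at most $\delta$ by each element of $S$. So every element of $H\times T$ moves it by at most $|H|\delta$. The average of its orbit is invariant, and hence zero. This gives $\|P\xi\|\le|H|\delta$. Since $\varkappa(T)\le2$, we obtain
$$
1\le\|P\xi\|+\|\xi-P\xi\|\le\frac{4|H|\delta}{\varkappa(T)} . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose the primes inductively. Suppose that $p_1,\dots,p_{s-1}$ have been chosen. Then the number $4|Q_{s-1}|/\varepsilon(n_s)$ is already determined. The primes congruent to $2$ modulo $15$ have positive relative density, so infinitely many of them lie outside $\mathcal E_{n_s}$. Take such a prime $p_s$, larger than the previous ones, and so large that
\begin{equation}\label{choice}
f(x)\ge\frac{4|Q_{s-1}|}{\varepsilon(n_s)}\qquad\text{for all }x\ge p_s-1 .
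\end{equation}
Let $G$ be the group constructed in Section 2 from this sequence. It is infinite, residually finite, and has property (T). Since $Q_s=Q_{s-1}\times T_s$, Lemmas \ref{simple} and \ref{product} and inequality (\ref{choice}) give
\begin{equation}\label{bound}
\varkappa(Q_s)\ge\frac{\varepsilon(n_s)}{4|Q_{s-1}|}\ge\frac1{f(x)}\qquad\text{for all }x\ge p_s-1 .
\end{equation}

Let $S$ and $\pi$ be as in the theorem. By Lemma \ref{fd}, $\pi$ factors through some $Q_s$. Take the least such $s$. Then $s\ge1$, and the simple group $T_s$ acts non--trivially, hence faithfully. A transvection in $T_s$ has order $p_s$ and is conjugate to each of its non--trivial powers. Its image therefore has all primitive $p_s$-th roots of unity among its eigenvalues, so $\dim\pi\ge p_s-1$. As $\rho_s(S)$ generates $Q_s$, we conclude from (\ref{bound}) that
$$
\varkappa(G,S,\pi)\ge\varkappa(Q_s)\ge\frac1{f(\dim\pi)} . \qedhere
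$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{quot}]
Take the same group $G$, and let $Q$ be a non--trivial finite quotient. By Lemma \ref{fin}, the quotient map factors through some $Q_s$. For the least such $s$, the group $T_s$ embeds in $Q$, so $|Q|\ge p_s$.

Given a generating set of $Q$, lift it to $Q_s$ and adjoin the kernel of $Q_s\to Q$. The result generates $Q_s$, and the added elements act trivially in every representation of $Q$. Hence $\varkappa(Q)\ge\varkappa(Q_s)$, and (\ref{bound}) applies with $x=|Q|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
O. Becker, E. Breuillard, \emph{Uniform expansion in finite groups of Lie type}, arXiv:2608.00755.

\bibitem{BG}
E. Breuillard, A. Gamburd, \emph{Strong uniform expansion in $\SL(2,p)$}, Geom. Funct. Anal. \textbf{20} (2010), 1201--1209.

\bibitem{EJ}
M. Ershov, A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

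\bibitem{GLY}
T. Gelander, A. Lubotzky, J. Yao, \emph{Small Kazhdan constants for small generating sets of linear groups}, arXiv:2609.36098.

\bibitem{GZ}
T. Gelander, A. \.Zuk, \emph{Dependence of Kazhdan constants on generating subsets}, Israel J. Math. \textbf{129} (2002), 93--98.

\bibitem{GM}
R. Grigorchuk, K. Medynets, \emph{On algebraic properties of topological full groups}, Sb. Math. \textbf{205} (2014), 843--861.

\bibitem{Har}
S. Harper, \emph{The maximal size of a minimal generating set}, Forum Math. Sigma \textbf{11} (2023), e70.

\bibitem{vdK}
W. van der Kallen, \emph{Injective stability for $K_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 481--515.

\bibitem{Kas}
M. Kassabov, \emph{Universal lattices and unbounded rank expanders}, Invent. Math. \textbf{170} (2007), 297--326.

\bibitem{KN}
M. Kassabov, N. Nikolov, \emph{Cartesian products as profinite completions}, Int. Math. Res. Not. (2006), Art. ID 72947.

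\bibitem{Lub}
A. Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Progress in Mathematics 125, Birkh\"auser, 1994.

\bibitem{LW}
A. Lubotzky, B. Weiss, \emph{Groups and expanders}, in: Expanding graphs, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 10, Amer. Math. Soc., 1993, 95--109.

\bibitem{LY}
A. Lubotzky, J. Yao, \emph{Non uniform Kazhdan constant for linear groups}, arXiv:2608.03561.

\bibitem{Mal}
A. I. Mal'cev, \emph{On isomorphic matrix representations of infinite groups}, Mat. Sbornik \textbf{8} (1940), 405--422.

\bibitem{Osi}
D. Osin, \emph{Kazhdan constants of hyperbolic groups}, Funct. Anal. Appl. \textbf{36} (2002), 290--297.

\bibitem{OS}
D. Osin, D. Sonkin, \emph{Uniform Kazhdan groups}, arXiv:math/0606012.

\bibitem{ST}
A. A. Suslin, M. S. Tulenbaev, \emph{A theorem on stabilization for Milnor's $K_2$ functor}, Zap. Nauchn. Sem. LOMI \textbf{64} (1976), 131--152.

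\bibitem{Wei}
C. Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics 145, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
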